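\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\CC{{\mathfrak C}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\VV{{\mathcal V}}
\def\T{{\bf T}}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\SL{{\rm SL}}

\title[A C*-algebra on which no flow has a KMS state]{A purely infinite simple
C*-algebra on which no flow has a KMS state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a separable, unital, purely infinite simple C*-algebra on
which no flow has a KMS state. It can be chosen to contain the Cuntz algebra
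$\OO_d$ and to have the same K-theory. Unlike $\OO_d$, it is not stably a
crossed product by a trace-scaling action. If $\varphi$ is a pure state of any
separable unital C*-algebra, we show that $\varphi$ is a ground state of a flow
whose number of energy levels is bounded by a prescribed superexponential
function. On the first algebra no smaller bound is possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a separable unital C*-algebra. A {\em flow\/} on $A$ is a
point-norm continuous action $\alpha$ of $\R$. A state $\omega$ is a {\em KMS
state\/} for $\alpha$ at the inverse temperature $\beta\in\R$ if
$$
\omega(ab)=\omega(b\,\alpha_{i\beta}(a))
$$
for all entire elements $a,b$, \cite{BR97}. A tracial state is a KMS state for
the trivial flow. When $A$ has no trace, one may ask whether {\em some\/} flow
on $A$ has a KMS state. For von Neumann algebras this is guaranteed by
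Tomita--Takesaki theory, and it leads to the decomposition of a type III factor
as the crossed product of a semifinite algebra by a trace-scaling action,
\cite{Con73}, \cite{Tak73}.

The Cuntz algebra $\OO_d$, with generating isometries $s_1,\ldots,s_d$, has the
same structure at the C*-level. The gauge action
$$
s_i\mapsto zs_i\;,\qquad z\in\T\;,
$$
has a UHF algebra as its fixed point algebra and has a KMS state at
$\beta=\log d$. The stabilization $\OO_d\otimes\KK$ is the crossed product of a
simple AF algebra by a trace-scaling automorphism, \cite{Cun77}, \cite{OP78}.
Bratteli and Kishimoto \cite{BK00} used the gauge action to carry Powers'
transitivity theorem \cite{Pow67} over to the gauge-invariant pure states of
$\OO_d$. They regarded this as a first step towards purely infinite algebras in
general, and they asked if each pure state of $\OO_d$ is fixed by a circle action
of this kind. Transitivity is now known for all simple separable C*-algebras,
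\cite{FKK01}, \cite{KOS03}, and so the answer for $\OO_d$ is yes. For a general
purely infinite simple algebra, transitivity reduces the corresponding question
to the existence of a suitable action.

For Kirchberg algebras satisfying the UCT, existence follows from
classification. They are all stably crossed products by trace-scaling
automorphisms, \cite{Ror95}, \cite{Phi00}. Building on \cite{BEH80},
\cite{BEK80}, Elliott, Sato and Thomsen \cite{EST22} and Neagu \cite{Nea24}
showed that each unital one carries flows with any admissible bundle of KMS
simplices. Thomsen asked whether the set of inverse temperatures is equally
unrestricted on every infinite-dimensional simple unital C*-algebra,
\cite{Tho20}. He also suggested that in the separable case the trace simplex,
which governs $\beta=0$, may be the only obstruction, \cite{Tho23}.

Our main result, Theorem~\ref{main}, shows that KMS states need not exist at
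all. Every separable unital C*-algebra is contained, by a KK-equivalence, in a
separable unital purely infinite simple C*-algebra $A$ such that no flow on $A$
has a KMS state at any $\beta\in\R$. This persists after tensoring $A$ with any
unital C*-algebra, for instance with $\OO_\infty$ or $\OO_2$. It also holds for
KMS weights on the stabilization. In particular the Connes--Takesaki
decomposition fails for $A$:

\begin{corollary}\label{cor}
There is a separable, unital, purely infinite simple C*-algebra $A\supset\OO_d$,
such that the inclusion is a unital KK-equivalence, with the following
properties.

{\rm (i)} Let $\theta$ be an action of a locally compact group $\Lambda$ on a
C*-algebra $B$. Assume that $B$ has a non-zero, densely defined, lower
semicontinuous trace $\tau$ with $\tau\circ\theta_g=\chi(g)\tau$ for a
continuous homomorphism $\chi:\Lambda\to(0,\infty)$. Then $A\otimes\KK$ is
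isomorphic to neither the full nor the reduced crossed product of $B$ by
$\theta$.

{\rm (ii)} $A\otimes\KK$ is not a crossed product $B\rtimes\Z$ where $B$ is
simple and has a non-zero, densely defined, lower semicontinuous trace.

{\rm (iii)} No action of $\T$ on $A$ has a fixed point algebra which is simple
and has a tracial state.
\end{corollary}

The difficulty lies in separability. A type III factor, viewed as a C*-algebra,
has no KMS states simply because all its flows are inner, \cite{Ell72}. A
separable simple non-elementary C*-algebra always has flows which are far from
inner, \cite{Kis02}, and all of them have to be excluded.

What we prove is a lower bound on the number of energy levels. If a Hamiltonian
$H$ in a semifinite von Neumann algebra implements a flow on $A$, then the trace
of the spectral projection $1_{[-R,R]}(H)$ grows faster than any exponential in
$R$. A KMS state would give exponential growth. To obtain the bound we place in
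$A$ a sequence of irreducible representations of $\SL_3(\Z)$, of dimensions about
$4^k$, and a unitary $w$ which connects each of them to its neighbours. The part
of $w$ which raises $k$ cannot be separated inside $A$ from the part which
preserves $k$. By property (T), this forces the energy needed to pass from the
$k$-th representation to the next to tend to zero, whatever the flow.

The use of such a sequence of representations goes back to Wassermann
\cite{Was91}. Sequences with bounded dimension ratios were used by Moradi
\cite{Mor26} to study quasidiagonal traces. The estimate (\ref{poincare}) below
occurs in Farah's work on the Calkin algebra, \cite[Section~1]{Far26}. The
negative solution of Kirchberg's embedding problem \cite{OAI26a} suggested
looking among non-exact algebras, and our method says nothing about exact ones.
Pure infiniteness is obtained from a construction of Kumjian \cite{Kum04}. The
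main new steps are Lemmas~\ref{normalizer} and~\ref{growth}. Since simple stably
finite algebras need not have traces, \cite{OAI26b}, it remains open whether
stable finiteness can replace the trace in Corollary~\ref{cor}(ii).

The same construction gives a separable purely infinite simple algebra with no
non-trivial approximately central projections (Proposition~\ref{proj}). In
Section~3 we show that the lower bound is sharp. Any pure state of any separable
unital C*-algebra is a ground state of an approximately inner flow with at most
$e^{\kappa(R)}$ energy levels in $[0,R]$, where $\kappa\geq0$ is any given
function with $\kappa(R)/R\to\infty$ (Theorem~\ref{ground}).

Tensor products of C*-algebras are minimal, and $\KK$ denotes the compact
operators on a separable infinite-dimensional Hilbert space.

\section{Absence of KMS states for all flows}

We begin with the combinatorial object on which the construction rests.

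Let $\Gamma=\SL_3(\Z)$. For each $k\geq2$ choose a prime $q_k$ with
$2^k<q_k<2^{k+1}$, and let $X_k$ be the projective plane over $\Z/q_k\Z$. The
action of $\Gamma$ on $X_k$ is doubly transitive. Hence $\Gamma$ acts
irreducibly on the orthogonal complement $\VV_k$ of the constants in
$\ell^2(X_k)$. The dimension $d_k=q_k^2+q_k$ of $\VV_k$ satisfies
$$
4^k<d_k<|X_k|<4^{k+1}\;,
$$
so these representations are non-trivial and mutually inequivalent. Let $X$ be
the disjoint union of the $X_k$. Divide $X_k$ into three pieces $X_k^-$,
$X_k^0$, $X_k^+$, with
$$
X_2^-=\emptyset\;,\qquad |X_k^+|=|X_{k+1}^-|=4^{k-1}\;.
$$
Then $|X_k^0|\geq4^{k-1}$. Let $G=\Gamma*\Z$, and let $w$ be the generator of the
second free factor. The first lemma is a variant of the familiar asymptotic
freeness of random permutations, \cite{Nic93}.

\begin{lemma}\label{perm}
The action of $\Gamma$ on $X$ extends to an action of $G$ such that
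$$
wX_k^0=X_k^0\;,\qquad wX_k^+=X_{k+1}^-\;,\qquad wX_{k+1}^-=X_k^+
$$
for all $k\geq 2$, and such that for every $g\in G\setminus\{1\}$
$$
\lim_{k\to\infty}\frac{|\{z\in X_k: gz=z\}|}{|X_k|}=0\;.
$$
\end{lemma}

\begin{proof}
An element $\gamma\neq1$ of $\Gamma$ is not a scalar matrix, and so it is not
scalar modulo $q_k$ for large $k$. It then has at most three eigenspaces, each of
dimension at most two. Thus it fixes at most $3(q_k+1)\leq3\cdot2^{k+1}$ points
of $X_k$.

Choose the bijections between pieces which make up $w$ independently and
uniformly at random. An element $g\in G\setminus\Gamma$ can be written as
$$
g=\gamma_mw^{\epsilon_m}\cdots\gamma_1w^{\epsilon_1}\gamma_0\;,
$$
with $m\geq1$, $\epsilon_i=\pm1$, $\gamma_i\in\Gamma$, and $\gamma_i\neq1$
whenever $1\leq i<m$ and $\epsilon_{i+1}=-\epsilon_i$. Let $k$ be large and
$z\in X_k$. Put
$$
a_1=\gamma_0z\;,\qquad b_i=w^{\epsilon_i}a_i\;,\qquad a_{i+1}=\gamma_ib_i\;,
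$$
so that $a_{m+1}=gz$, and reveal $b_1,\ldots,b_m$ one at a time.

Call step $i$ {\em new\/} if $(a_i,\epsilon_i)$ differs from $(a_j,\epsilon_j)$
and from $(b_j,-\epsilon_j)$ for all $j<i$. In that case, conditionally on the
earlier steps, $b_i$ is uniformly distributed on a set of at least
$4^{k-m-2}-m$ points in some $X_l$ with $|l-k|\leq m$. Call step $i$ {\em good\/}
if
$$
a_{i+1}\notin\{z,a_1,\ldots,a_i,b_1,\ldots,b_{i-1}\}\;,
$$
and if in addition $a_{i+1}\neq b_i$ when $\gamma_i\neq1$. This excludes at most
$2m+3\cdot2^{k+m+1}$ values of $b_i$. So a new step fails to be good with
conditional probability $O(2^{-k})$, the constant depending only on $g$.

Step 1 is new. If step $i<m$ is good, then $(a_{i+1},\epsilon_{i+1})$ could
coincide only with $(b_i,-\epsilon_i)$. This would require $\gamma_i=1$ and
$\epsilon_{i+1}=-\epsilon_i$, so step $i+1$ is new. If step $m$ is good, then
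$gz\neq z$. Hence the expected proportion of fixed points of $g$ in $X_k$ is
$O(2^{-k})$. This is summable, so the proportion tends to zero almost surely.
As $G$ is countable, almost every $w$ has the required properties.
\end{proof}

Fix such an action, and regard $G$ as a group of unitaries on $\ell^2(X)$. Let
$\CC$ be the C*-algebra generated by $G$ and the compact operators. Let $P_k$ be
the projection onto $\VV_k$, and let $p$ be the projection onto a fixed unit
vector $\xi_0\in\ell^2(X)$. Choose an orthonormal basis
$(\xi_{k,i})_{i=1}^{d_k}$ of $\VV_k$, and let $v_{k,i}$ be the rank one partial
isometry taking $\xi_0$ to $\xi_{k,i}$. Thus
$$
v_{k,i}^*v_{k,i'}=\delta_{ii'}p\;,\qquad \sum_iv_{k,i}v_{k,i}^*=P_k\;.
$$

By an {\em algebra over\/} $\CC$ we mean a C*-algebra $D$ together with a
*-homomorphism $\CC\to D$, not necessarily unital. Elements of $\CC$ and their
images are denoted by the same letters, and $P$ denotes the image of the unit.
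Define completely positive contractions $\Phi_k:D\to pDp$ by
$$
\Phi_k(y)=\frac1{d_k}\sum_{i=1}^{d_k}v_{k,i}^*\,y\,v_{k,i}\;.
$$
For $c\in\CC$ we have $\Phi_k(c)=d_k^{-1}\Tr(P_kc)p$, where $\Tr$ is the trace on
$\ell^2(X)$.

For $j\in\{k,k+1\}$ put
$$
T_{jk}=P_jwP_k\;,\qquad \theta_{jk}=d_k^{-1}\Tr(T_{jk}^*w)\;.
$$
Since $P_k$ differs from the projection onto $\ell^2(X_k)$ by a projection of
rank one,
\begin{equation}\label{count}
\Big|\Tr(T_{jk}^*g)-|\{z\in X_k: gz=wz\in X_j\}|\Big|\leq2\;,\qquad g\in G\;.
\end{equation}
Taking $g=w$ gives $\theta_{jk}\geq(4^{k-1}-2)/4^{k+1}\geq1/32$. Hence the
linear maps
$$
L_{jk}(y)=\theta_{jk}^{-1}\,\Phi_k(T_{jk}^*y)\;,\qquad y\in D\;,
$$
have norm at most 32. One may think of $L_{kk}(y)$ and $L_{k+1,k}(y)$ as the
coefficients in $y$ of two different parts of $w$. We say that $D$ is {\em
balanced\/} if, for every $y\in D$, the sequences $L_{kk}(y)$ and $L_{k+1,k}(y)$
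converge in norm to a common limit. It is enough to check this on a set with
dense linear span.

We shall use the following construction. Let $D$ be separable and unital, and let
$\rho$ be a faithful unital representation of $D$ on a separable Hilbert space
$\HH_\rho$ whose range contains no non-zero compact operator. Let $\OO(D)$ be the
Toeplitz--Pimsner algebra of the bimodule $\HH_\rho\otimes D$. It is generated by
a unital copy of $D$ and by operators $s_\xi$, depending linearly on
$\xi\in\HH_\rho$, which satisfy
$$
s_\xi^*s_\eta=\langle\xi,\eta\rangle1\;,\qquad as_\xi=s_{\rho(a)\xi}\;,\quad
a\in D\;.
$$
The algebra $\OO(D)$ is separable, simple and purely infinite,
\cite[Theorem~2.8]{Kum04}. The inclusion $D\subset\OO(D)$ is a KK-equivalence,
\cite[Corollary~4.5]{Pim97}.

\begin{lemma}\label{balanced}
{\rm (i)} $\CC$ is balanced.

{\rm (ii)} Let $D$ be balanced, and let $B$ be a C*-algebra with a projection
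$r$. Then $D\otimes B$ is balanced for $c\mapsto c\otimes r$, and $D\oplus B$ is
balanced for $c\mapsto(c,0)$. Every homomorphic image of $D$ is balanced.

{\rm (iii)} If $D$ is separable, unital and balanced, then $\OO(D)$ is balanced.

In $\CC$ and in $\OO(\CC)$ all the limits belong to $\C p$.
\end{lemma}

\begin{proof}
(i) We have $L_{jk}(w)=p$. If $g\in G$ and $g\neq w$, then $L_{jk}(g)\to0$ by
(\ref{count}) and Lemma~\ref{perm} applied to $w^{-1}g$. If $c$ has finite rank,
then $\|L_{jk}(c)\|=O(d_k^{-1})$.

(ii) We have $L_{jk}(y\otimes b)=L_{jk}(y)\otimes rbr$ and
$L_{jk}(y,b)=(L_{jk}(y),0)$. The maps $L_{jk}$ commute with homomorphisms.

(iii) By the relations above, $D$ and the elements $s_\xi y$ and $ys_\xi^*$, with
$y\in\OO(D)$, span a dense subspace. The Cauchy--Schwarz inequality gives
$$
\|\Phi_k(T_{jk}^*s_\xi y)\|
\leq\frac{\|y\|}{d_k}\sum_i\|\rho(v_{k,i}^*T_{jk}^*)\xi\|
\leq d_k^{-1/2}\|y\|\,\|\xi\|\;,
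$$
and likewise
$$
\|\Phi_k(T_{jk}^*ys_\xi^*)\|
\leq\frac{\|y\|}{d_k}\sum_i\|\rho(v_{k,i}^*)\xi\|
\leq d_k^{-1/2}\|y\|\,\|\xi\|\;.
$$
So both sequences tend to zero on these elements. The last assertion follows
from this and the proof of (i).
\end{proof}

Next we bring in property (T), \cite{BHV08}. We use it in the following form. For
each $\varepsilon>0$ there is a finitely supported probability measure
$\mu_\varepsilon$ on $\Gamma$ such that, in every unitary representation,
$\sum_g\mu_\varepsilon(g)g$ is within $\varepsilon$ of the projection onto the
invariant vectors. (Take a high convolution power of a lazy symmetric random
walk.)

Let $B(\HH)$ be an algebra over $\CC$. Write $\bar g$ for the action of
$g\in\Gamma$ on the conjugate space $\overline{\VV_k}$. Define isometries
$$
J_k:p\HH\to\HH\otimes\overline{\VV_k}\;,\qquad
J_k\eta=d_k^{-1/2}\sum_iv_{k,i}\eta\otimes\overline{\xi_{k,i}}\;.
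$$
Then $\Phi_k(y)=J_k^*(y\otimes1)J_k$, and $(g\otimes\bar g)J_k=J_k$ for
$g\in\Gamma$. Moreover, for all $k$,
\begin{equation}\label{kazhdan}
\Big\|\sum_g\mu_\varepsilon(g)\,g\otimes\bar g-J_kJ_k^*\Big\|\leq\varepsilon\;.
\end{equation}
Indeed, if $\HH=\ell^2(X)$, then Schur's lemma shows that $J_kJ_k^*$ is the
projection onto the invariant vectors. Both terms in (\ref{kazhdan}) belong to
$\CC\otimes B(\overline{\VV_k})$, so the inequality passes to every
representation of $\CC$.

Expanding $T_{jk}$ in the chosen bases, we find
$(T_{jk}\otimes1)J_k=(1\otimes T')J_j$, where
$T':\overline{\VV_j}\to\overline{\VV_k}$ is $(d_j/d_k)^{1/2}$ times the
transpose of $T_{jk}$. Since $\|T'\|\leq4$, it follows that
\begin{equation}\label{transfer}
\|(yT_{jk}\otimes1)J_k-(T_{jk}\otimes1)J_kc\|\leq4\,\|(y\otimes1)J_j-J_jc\|
\end{equation}
for all $y\in B(\HH)$ and $c\in B(p\HH)$.

Fix a finite symmetric set $S\subset G$ which contains $w$ and the support of
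$\mu_{1/2}$, and put
$$
\Delta(y)=\max_{g\in S}\|[g,y]\|\;.
$$
Note that $\Delta(y^*)=\Delta(y)$.

\begin{lemma}\label{gap}
For elements $x,y$ of an algebra over $\CC$, and for all $k$,

{\rm (i)} $\|\Phi_k(xy)-\Phi_k(x)\Phi_k(y)\|\leq2\|x\|\Delta(y)$,

{\rm (ii)} $\|\Phi_{k+1}(y)-\Phi_k(y)\|\leq352\,\Delta(y)$.
\end{lemma}

\begin{proof}
We may assume that the algebra is $B(\HH)$. Put
$M=\sum_g\mu_{1/2}(g)\,g\otimes\bar g$ and
$$
Z=(y\otimes1)J_k-J_k\Phi_k(y)=(1-J_kJ_k^*)(y\otimes1)J_k\;.
$$
Then $\|MZ\|\leq\|Z\|/2$ by (\ref{kazhdan}), while
$$
(1-M)Z=\sum_g\mu_{1/2}(g)\,([y,g]\otimes\bar g)J_k\;.
$$
Hence
\begin{equation}\label{poincare}
\|(y\otimes1)J_k-J_k\Phi_k(y)\|\leq2\Delta(y)\;.
\end{equation}
Multiplying on the left by $J_k^*(x\otimes1)$ gives (i).

For (ii) write $T=T_{k+1,k}$ and $\theta=\theta_{k+1,k}$, so that
$\Phi_k(T^*w)=\theta p$. We estimate
$$
\Phi_k(T^*yw)=\big((y^*T\otimes1)J_k\big)^*(w\otimes1)J_k
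$$
in two ways. By (\ref{transfer}), and (\ref{poincare}) for $y^*$ and $k+1$, it is
within $8\Delta(y)$ of $\theta\Phi_{k+1}(y)$. It is also within $\Delta(y)$ of
$\Phi_k(T^*wy)$, which by (i) is within $2\Delta(y)$ of $\theta\Phi_k(y)$. Since
$\theta\geq1/32$, this proves (ii).
\end{proof}

In a balanced algebra the bound (ii) improves, for any unitary which normalizes
the algebra, to one that tends to zero.

\begin{lemma}\label{normalizer}
Let $D\subset B(\HH)$ be balanced, and let $U$ be a unitary on $\HH$ with
$U^*DU\subset D$. Then
$$
\lim_{k\to\infty}\|\Phi_{k+1}(U)-\Phi_k(U)\|=0\;.
$$
\end{lemma}

\begin{proof}
Put $c_k=\Phi_k(U)$. Let $\varepsilon>0$, and consider the contraction
$$
Y=\sum_g\mu_\varepsilon(g)\,gUg^*\;.
$$
We have $(gUg^*\otimes1)J_k=(g\otimes\bar g)(U\otimes1)J_k$ for $g\in\Gamma$. So
(\ref{kazhdan}) gives
$$
\|(Y\otimes1)J_k-J_kc_k\|\leq\varepsilon
$$
for all $k$. Although $Y$ need not belong to $D$, the element
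$$
a=Y^*wY=\sum_{g,h}\mu_\varepsilon(g)\mu_\varepsilon(h)\,g\,U^*(g^*wh)U\,h^*
$$
does. For $j\in\{k,k+1\}$ the operator
$$
\Phi_k(T_{jk}^*a)=\big((YT_{jk}\otimes1)J_k\big)^*(wY\otimes1)J_k
$$
is, by (\ref{transfer}), within $5\varepsilon$ of
$c_j^*\Phi_k(T_{jk}^*w)c_k=\theta_{jk}c_j^*c_k$. Therefore
$$
\|L_{jk}(a)-c_j^*c_k\|\leq160\,\varepsilon\;.
$$
The sequences $L_{kk}(a)$, $L_{k+1,k}(a)$ and $L_{k+1,k+1}(a)$ have the same
limit, and
$$
(c_{k+1}-c_k)^*(c_{k+1}-c_k)
=(c_{k+1}^*c_{k+1}-c_{k+1}^*c_k)+(c_k^*c_k-c_{k+1}^*c_k)^*\;.
$$
Hence $\limsup_k\|c_{k+1}-c_k\|^2\leq640\,\varepsilon$, and $\varepsilon$ was
arbitrary.
\end{proof}

We can now bound the number of energy levels from below.

\begin{lemma}\label{growth}
Let $N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$,
and let $D\subset N$ be a balanced C*-algebra in which $p\neq0$. Let $H$ be a
self-adjoint operator affiliated with $N$ such that $\Ad e^{itH}$ restricts to a
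flow on $D$. Then $\nu(R)=\tau(P\,1_{[-R,R]}(H)\,P)\in[0,\infty]$ satisfies
$$
\lim_{R\to\infty}\frac{\log\nu(R)}R=\infty\;.
$$
\end{lemma}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ which equals 1 on $(-\infty,0]$ and 0 on
$[1,\infty)$. For $R\geq0$ and $\ell>0$ let
$$
f_{R,\ell}(\lambda)=\chi\Big(\frac{|\lambda|-R}\ell\Big)
=\chi\Big(\frac{\lambda-R}\ell\Big)+\chi\Big(\frac{-\lambda-R}\ell\Big)-1\;.
$$
For $f\in C_c^\infty(\R)$ write $f(\lambda)=\int\hat f(t)e^{it\lambda}dt$. If
$a\in D$ is in the domain of the generator $\delta$ of the flow, then
$$
\|[f_{R,\ell}(H),a]\|\leq\|\delta(a)\|\int|t\hat f_{R,\ell}(t)|\,dt
\leq\frac2\ell\,\|\widehat{\chi'}\|_1\|\delta(a)\|\;.
$$
This domain is dense in $D$, and $0\leq f_{R,\ell}\leq1$. Hence
\begin{equation}\label{slow}
\lim_{\ell\to\infty}\ \sup_{R\geq0}\Delta(f_{R,\ell}(H))=0\;.
\end{equation}
From now on fix $\ell$ such that the supremum is at most $1/16$.

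We claim that
\begin{equation}\label{uniform}
\lim_{k\to\infty}\ \sup_{R\geq0}\|(\Phi_{k+1}-\Phi_k)(f_{R,\ell}(H))\|=0\;.
\end{equation}
For $\ell'>0$ the function $u(\lambda)=\chi(\lambda/\ell)-\chi(\lambda/\ell')$
is smooth with compact support, and
$$
f_{R,\ell}(\lambda)=f_{R,\ell'}(\lambda)+u(\lambda-R)+u(-\lambda-R)\;.
$$
By Lemma~\ref{gap}(ii), the supremum in (\ref{uniform}) is therefore at most
$$
352\sup_{R\geq0}\Delta(f_{R,\ell'}(H))
+2\int|\hat u(t)|\,\|(\Phi_{k+1}-\Phi_k)(e^{itH})\|\,dt\;.
$$
The integral tends to zero as $k\to\infty$, by Lemma~\ref{normalizer} and
dominated convergence. The first term is arbitrarily small for large $\ell'$, by
(\ref{slow}). This proves (\ref{uniform}).

For $n\geq0$ put
$$
y_n=f_{n\ell,\ell}(H)\;,\qquad x_{k,n}=\Phi_k(y_n)\;,\qquad
E_{k,n}=1_{(1/2,1]}(x_{k,n})\in N\;.
$$
Since $y_{n+1}y_n=y_n$, Lemma~\ref{gap}(i) gives
$\|x_{k,n+1}x_{k,n}-x_{k,n}\|\leq1/8$. Let $m$ be any positive integer. By
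(\ref{uniform}) there is a $k_0$ such that $\|x_{k+m,n}-x_{k,n}\|\leq1/8$ for
all $k\geq k_0$ and all $n$.

Let $k\geq k_0$, and let $\eta$ be a unit vector in the range of $E_{k,n}$. Then
$\eta=x_{k,n}\eta'$ with $\|\eta'\|\leq2$, and so
$$
\|x_{k+m,n+1}\eta-\eta\|\leq\frac18+\frac28<\frac12\;.
$$
Thus $\|x_{k+m,n+1}\eta\|>1/2$, and $\eta$ is not in the kernel of
$E_{k+m,n+1}$. In other words $E_{k,n}\wedge(1-E_{k+m,n+1})=0$, which implies
$$
\tau(E_{k,n})\leq\tau(E_{k+m,n+1})\;,\qquad k\geq k_0\;.
$$
As $n\to\infty$, $x_{k_0,n}$ converges strongly to $p\neq0$. So there is an $n_0$
with $c=\tau(E_{k_0,n_0})>0$, and then $\tau(x_{k_0+rm,\,n_0+r})\geq c/2$ for all
$r\geq0$.

On the other hand, the trace property gives
$$
d_k\,\tau(x_{k,n})=\tau(y_n^{1/2}P_ky_n^{1/2})\leq\tau(Py_nP)
\leq\nu((n+1)\ell)\;.
$$
Combining the two estimates, we obtain
$$
\nu((n_0+r+1)\ell)\geq\frac c2\,4^{rm}\;,\qquad r\geq0\;.
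$$
Since $\nu$ is increasing, $\liminf_RR^{-1}\log\nu(R)\geq m\ell^{-1}\log4$. Here
$m$ is arbitrary and $\ell$ does not depend on $m$.
\end{proof}

For a modular group the growth is only exponential, and this gives the
contradiction we need.

\begin{lemma}\label{modular}
Let $M$ be a von Neumann algebra with a faithful normal semifinite weight $\psi$.
Let $D\subset M$ be a balanced C*-algebra in which $p\neq0$, and assume that
$\psi$ is finite on a norm dense subset of $D_+$. Then the modular group
$\sigma^\psi$ does not restrict to a flow on $D$.
\end{lemma}

\begin{proof}
Suppose that it does. Choose $x\in D_+$ with $\psi(x)<\infty$ and
$\|x-P\|<1/4$. The projection $P'=1_{(1/2,\infty)}(x)$ belongs to $D$ and
satisfies $P'\leq2x$ and $\|P'-P\|<1$. So $P'=uPu^*$ for a unitary
$u\in D+\C1$. After composing the map $\CC\to D$ with $\Ad u$, which keeps $D$
balanced, we may assume that $\psi(P)<\infty$.

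Let $N=M\rtimes_{\sigma^\psi}\R$, and let $e^{itH}\in N$ be the canonical
unitaries implementing $\sigma^\psi$. The dual weight $\tilde\psi$ is the
composition of $\psi$ with integration over the dual action, which fixes $M$ and
translates $H$. Its modular group is $\Ad e^{itH}$, and
$\tau=\tilde\psi(e^{-H}\,\cdot\,)$ is a faithful normal semifinite trace on $N$,
\cite{Tak73}, \cite[Chapters X and XII]{Tak03}. For $F\in C_c^\infty(\R)$,
Plancherel's theorem gives
$$
\int F(H-s)^*PF(H-s)\,ds=2\pi\int|\hat F(t)|^2\sigma^\psi_{-t}(P)\,dt\;.
$$
Hence, with a suitable normalization,
$\tilde\psi(F(H)^*PF(H))=\psi(P)\|F\|_2^2$. For real $f\in C_c^\infty(\R)$ it
follows that
$$
\tau(Pf(H)^2P)=\tau(f(H)Pf(H))
=\psi(P)\int f(\lambda)^2e^{-\lambda}\,d\lambda\;.
$$
Thus $\nu(R)\leq\psi(P)e^R$, which contradicts Lemma~\ref{growth}.
\end{proof}

A KMS weight for a flow $\alpha$ on $D$ is understood to be non-zero, densely
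defined, lower semicontinuous and $\alpha$-invariant. We use one standard
property of a KMS weight $\omega$ at $\beta\in\R$, \cite{Com71}, \cite{Tho22}.
There is a faithful normal semifinite weight $\psi$ on $\pi_\omega(D)''$ such
that
\begin{equation}\label{kms}
\omega=\psi\circ\pi_\omega\;,\qquad
\sigma_t^\psi\circ\pi_\omega=\pi_\omega\circ\alpha_{-\beta t}\;.
\end{equation}
The same holds for KMS states, including all tracial states when $\beta=0$.

\begin{theorem}\label{main}
Let $B$ be a separable unital C*-algebra. There is a separable, unital, purely
infinite simple C*-algebra $A$, and a unital embedding $B\subset A$ which is a
KK-equivalence, such that no flow on $A$ has a KMS state at any $\beta\in\R$.

More generally, if $B'$ is any unital C*-algebra, then no flow on $A\otimes B'$
has a KMS state, and no flow on $A\otimes B'\otimes\KK$ has a KMS weight.
\end{theorem}

\begin{proof}
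Put
$$
D_0=(\CC\otimes\OO_2\otimes B)\oplus B\;,\qquad A=\OO(D_0)\;.
$$
The first summand of $D_0$ is KK-equivalent to zero, because $\OO_2$ is. So the
unital embedding $b\mapsto(1\otimes1\otimes b,b)$ of $B$ into $D_0$ is a
KK-equivalence, and so is its composition with $D_0\subset A$. By
Lemma~\ref{balanced}, $A$ is balanced for $c\mapsto(c\otimes1\otimes1,0)$.

Let $D$ be $A\otimes B'$ or $A\otimes B'\otimes\KK$. Then $D$ is balanced for
$c\mapsto c\otimes1$, respectively $c\mapsto c\otimes1\otimes e_{11}$. Since $A$
is simple, the projection $p$ generates $D$ as an ideal. Suppose that $\omega$ is
a KMS state or weight for a flow on $D$. Then $\pi_\omega\neq0$, so
$\pi_\omega(D)$ is a balanced algebra in which $p\neq0$. Now (\ref{kms})
contradicts Lemma~\ref{modular}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $A$ be the algebra which Theorem~\ref{main} associates with $\OO_d$.

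(i) The trace $\tau$ and the action $\theta$ extend to $M_0=\pi_\tau(B)''$. Let
$\psi$ be the dual weight of $\tau$ on $M=M_0\rtimes\Lambda$, and let
$D\subset M$ be the common image of the full and the reduced C*-crossed products.
By \cite[Theorem~X.1.17]{Tak03}, $\sigma^\psi_t$ fixes $M_0$ and multiplies the
canonical unitary $\lambda_g$ by $\chi'(g)^{it}$, where $\chi'$ is the product of
$\chi$ and the modular function of $\Lambda$. So $\sigma^\psi$ restricts to a
flow on $D$. Furthermore $\psi(x^*x)<\infty$ for the elements
$x=\int u(g)\lambda_g\,dg\;\pi_\tau(b)$ with $u\in C_c(\Lambda)$ and
$\tau(b^*b)<\infty$, and these span a dense subspace of $D$. If one of the
crossed products were isomorphic to the simple algebra $A\otimes\KK$, then so
would be $D$. This contradicts Lemma~\ref{modular}.

(ii) Let $\theta$ be the automorphism defining the crossed product, and let
$b\neq0$ be a positive element of the Pedersen ideal of $B$. As $B$ is simple,
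the densely defined lower semicontinuous traces with $\tau(b)=1$ form a non-empty
convex set, which is compact for pointwise convergence on the Pedersen ideal. By
the Schauder--Tychonoff theorem, the map
$\tau\mapsto\tau\circ\theta/\tau(\theta(b))$ has a fixed point in this set. So
(i) applies.

(iii) Suppose that $\gamma$ is such an action. It is non-trivial, since $A$ has
no tracial state. After dividing by its kernel we may assume that it is faithful.
If a spectral subspace $A_n$ is non-zero, then $A_nA_n^*$ and $A_n^*A_n$ both
span the simple unital algebra $A^\gamma$. Hence $\{n:A_n\neq0\}$ is a subgroup
of $\Z$, and by faithfulness it is $\Z$. It follows that $A^\gamma$ is a full
corner of $A\rtimes_\gamma\T$. So $A\rtimes_\gamma\T$ is simple and has a
non-zero, densely defined, lower semicontinuous trace. By Takai duality
$A\otimes\KK\cong(A\rtimes_\gamma\T)\rtimes\Z$, which contradicts (ii).
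\end{proof}

The proof of Theorem~\ref{main} also shows that no flow on $\OO(\CC)$ has a KMS
state. This algebra has a further property. Dykema and R\o{}rdam \cite{DR98}
found purely infinite simple algebras which are not approximately divisible. In
$\OO(\CC)$ even a single non-trivial projection cannot be approximately central.
In particular no automorphism of $\OO(\CC)$ has the Rohlin property, whereas
every aperiodic automorphism of a unital Kirchberg algebra has it, \cite{Nak00}.

\begin{proposition}\label{proj}
There is a finite set $F\subset\OO(\CC)$ such that $0$ and $1$ are the only
projections $q\in\OO(\CC)$ with $\|[q,a]\|\leq10^{-3}$ for all $a\in F$.
\end{proposition}

\begin{proof}
Let $v=v_{2,1}$. By pure infiniteness there is an isometry $z\in\OO(\CC)$ with
$zz^*\leq vv^*$. Put $F=S\cup\{z\}$ and $\varepsilon=10^{-3}$. Let $q$ be as in
the statement, and let $x_k=\Phi_k(q)$.

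By Lemma~\ref{gap}(i), $\|x_k-x_k^2\|\leq2\varepsilon$. So the spectrum of $x_k$
in $p\OO(\CC)p$ lies in $[0,4\varepsilon]\cup[1-4\varepsilon,1]$. The same lemma
gives $\|L_{kk}(wq)-x_k\|\leq64\varepsilon$, and $L_{kk}(wq)$ converges to a
multiple of $p$ by Lemma~\ref{balanced}. Hence for some large $k$ the spectrum of
$x_k$ lies in just one of the two intervals. Replacing $q$ by $1-q$ if necessary,
we may assume that $\|x_k\|\leq4\varepsilon$.

If $\|x_{j+1}\|\leq4\varepsilon$, then Lemma~\ref{gap}(ii) gives
$\|x_j\|\leq356\varepsilon<1-4\varepsilon$, and so $\|x_j\|\leq4\varepsilon$.
Descending to $j=2$, we get $\|qv\|^2\leq d_2\|x_2\|\leq256\varepsilon$. Since
$z=vv^*z$,
$$
\|q\|=\|zq\|\leq\|qz\|+\varepsilon\leq16\sqrt\varepsilon+\varepsilon<1\;.
$$
Thus $q=0$.
\end{proof}

\section{Pure states as ground states of flows with few energy levels}

Throughout this section $A$ is an arbitrary separable unital C*-algebra, and
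$\varphi$ is a pure state of $A$ with GNS triple $(\pi,\HH,\Omega)$. A flow is
{\em approximately inner\/} if it is a pointwise limit of flows $\Ad e^{itk_n}$
with $k_n=k_n^*\in A$, uniformly for $t$ in compact sets. Kishimoto \cite{Kis02}
constructed non-trivial approximately inner flows for which a given irreducible
representation is covariant. Here we also control the spectrum of the
Hamiltonian.

For a positive self-adjoint operator $K$ on $\HH$, let $\nu(K,R)$ be the rank of
$1_{[0,R]}(K)$. If $K$ is bounded, this is the largest dimension of a subspace on
which $\langle\xi,K\xi\rangle\leq R\|\xi\|^2$. In particular it decreases when
$K$ increases.

\begin{lemma}\label{lift}
Let $V\in B(\HH)$ be positive with $V\Omega=0$. Let $F\subset A$ be finite, and
assume that $\|[V,\pi(a)]\|<\varepsilon$ for $a\in F$. Then $V$ is the strong
limit of a net of operators $\pi(h)$, where $h\in A$ satisfies
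$$
0\leq h\leq\|V\|\;,\qquad\varphi(h)=0\;,\qquad
\|[h,a]\|<\varepsilon\quad(a\in F)\;.
$$
\end{lemma}

\begin{proof}
Regard $B(\HH)$ as a direct summand of $A^{**}$. Then $V$ is orthogonal to the
support projection of $\varphi$. So it lies in the weak closure of the hereditary
subalgebra $\{h:\varphi(h^*h+hh^*)=0\}$. By Kaplansky's density theorem there is
a net $h_\lambda$ in this subalgebra, with $0\leq h_\lambda\leq\|V\|$, which
converges $\sigma$-strongly to $V$.

Choose $\varepsilon'<\varepsilon$ with $\|[V,\pi(a)]\|\leq\varepsilon'$ for
$a\in F$. After enlarging the directed set, we also find $b_{\lambda,a}\in A$ of
norm at most $\varepsilon'$ which converge $\sigma$-weakly to $[V,a]$. Then
$([h_\lambda,a]-b_{\lambda,a})_{a\in F}$ tends to zero weakly in the Banach space
$A^F$. By the Hahn--Banach theorem, every tail of this net has a convex
combination of norm less than $\varepsilon-\varepsilon'$. The corresponding
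convex combinations of the $h_\lambda$ form the required net.
\end{proof}

The operators $V$ to be lifted come from a filtration, as in \cite{Con89},
\cite{Voi90}.

\begin{lemma}\label{potential}
Let $y_1,\ldots,y_m$ be contractions on $\HH$, let $L\subset\HH$ be a
finite-dimensional subspace, and let $\eta,N>0$. There is an operator $V$ with
$0\leq V\leq N$ and $V|_L=0$ such that $N-V$ has finite rank,
$\|[V,y_i]\|\leq2\eta$ for all $i$, and
$$
\nu(V,R)\leq(2m+1)^{R/\eta}\dim L\;,\qquad0\leq R<N\;.
$$
\end{lemma}

\begin{proof}
Let $L_r$ be the span of the images of $L$ under words of length at most $r$ in
the $y_i$ and $y_i^*$, and let $L_{-1}=0$. Then $\dim L_r\leq(2m+1)^r\dim L$. Let
$V$ be $\min(r\eta,N)$ on $L_r\ominus L_{r-1}$, and $N$ on the orthogonal
complement of all the $L_r$. This complement reduces $y_i$, and $y_i$ is block
tridiagonal with respect to the spaces $L_r\ominus L_{r-1}$. So $[V,y_i]$ is the
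sum of two block shifts, each of norm at most $\eta$. The other assertions are
clear.
\end{proof}

\begin{lemma}\label{semicont}
Let $V\geq0$ be such that $N-V$ is positive and of finite rank, and let
$0\leq R<N$. If a bounded net of positive operators $K_\lambda$ converges
strongly to $K$, then eventually
$$
\nu(K_\lambda+V,R)\leq\nu(K+V,R)\;.
$$
\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle. The substitution
$\xi=(K+N-R)^{-1/2}\zeta$ shows that $\nu(K+V,R)$ is the number of eigenvalues
$\geq1$ of the finite rank operator
$$
Z(K)=(K+N-R)^{-1/2}(N-V)(K+N-R)^{-1/2}\;.
$$
The same holds for each $K_\lambda$. Since $N-V$ has finite rank,
$Z(K_\lambda)\to Z(K)$ in norm, and the assertion follows.
\end{proof}

\begin{theorem}\label{ground}
Let $\varphi$ be a pure state of a separable unital C*-algebra $A$, and let
$\kappa:[0,\infty)\to[0,\infty)$ satisfy $\kappa(R)/R\to\infty$ as
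$R\to\infty$. There are an approximately inner flow $\alpha$ on $A$ and a
positive self-adjoint operator $H$ on $\HH$ such that
$\pi\circ\alpha_t=\Ad e^{itH}\circ\pi$, $\ker H=\C\Omega$, and
$$
\nu(H,R)\leq e^{\kappa(R)}\;,\qquad R\geq0\;.
$$
If $A$ is the algebra constructed in Theorem~\ref{main}, the condition
$\kappa(R)/R\to\infty$ is also necessary.
\end{theorem}

\begin{proof}
The last statement is Lemma~\ref{growth} for the von Neumann algebra $B(\HH)$.

Let $(a_j)_{j\geq1}$ be dense in the unit ball of $A$, and let $(\xi_j)_{j\geq1}$
be dense in $\HH$. Put
$$
b_n(R)=(n+1)(6n+1)^{2^{n+2}R}\;,\qquad n\geq0\;.
$$
Choose integers $2\leq N_0<N_1<\cdots$ such that
$b_{n+1}(R+1)\leq e^{\kappa(R)}$ for $R\geq N_n-1$. For an integer $R\geq1$ let
$b(R)=b_n(R)$, where $n$ is least with $R<N_n$. Since $b_0=1$, we have
\begin{equation}\label{bound}
b(\lfloor R\rfloor+1)\leq e^{\kappa(R)}\;,\qquad R\geq0\;.
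\end{equation}

We construct inductively elements $k_n\in A_+$ with $\varphi(k_n)=0$, and
positive operators $V_n\in B(\HH)$. Write
$$
\delta_n=\ad(ik_n)\;,\qquad K_n=\pi(k_n)+V_n\;,\qquad
F_n=\{a_j,\,(1\pm\delta_n)^{-1}a_j:1\leq j\leq n\}\;.
$$
We require:

(a) $V_n$ vanishes on $\Omega,\xi_1,\ldots,\xi_n$;

(b) $\|[V_n,\pi(a)]\|<2^{-n}$ for $a\in F_n$;

(c) $\nu(K_n,R)\leq b(R)$ for all integers $R$ with $1\leq R<N_n$.

\noindent
To start, let $k_0=0$ and let $V_0$ be $N_0$ times the projection onto
$\Omega^\perp$.

Suppose that $k_n$ and $V_n$ are given. We choose $V_{n+1}$ before $k_{n+1}$.
Apply Lemma~\ref{potential} to the $3(n+1)$ contractions
$$
\pi(a_j)\;,\qquad(1\pm\ad(iK_n))^{-1}\pi(a_j)\;,\qquad j\leq n+1\;,
$$
with $L$ spanned by $\Omega,\xi_1,\ldots,\xi_{n+1}$, with $\eta=2^{-n-3}$, and
with $N=N_{n+1}$. The resulting operator $V_{n+1}$ satisfies (a). Its commutators
with these contractions have norm at most $2^{-n-2}$, and
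$\nu(V_{n+1},R)\leq b_{n+1}(R)$ for $R<N_{n+1}$.

Now let $h$ run through the net which Lemma~\ref{lift} provides for $V_n$, $F_n$
and $2^{-n}$. Then $\pi(k_n+h)\to K_n$ strongly. We check that $k_{n+1}=k_n+h$
eventually satisfies (b) and (c). The formula
$(1\pm\delta)^{-1}=\int_0^\infty e^{-t}e^{\mp t\delta}\,dt$ shows that
$$
\pi\big((1\pm\ad(i(k_n+h)))^{-1}a_j\big)\to(1\pm\ad(iK_n))^{-1}\pi(a_j)
$$
in the strong* topology. As $N_{n+1}-V_{n+1}$ has finite rank, the commutators
with $V_{n+1}$ converge in norm, and (b) holds eventually. For the integers
$R<N_n$, Lemma~\ref{semicont} shows that eventually
$$
\nu(\pi(k_n+h)+V_{n+1},R)\leq\nu(K_n+V_{n+1},R)\leq\nu(K_n,R)\leq b(R)\;.
$$
For $N_n\leq R<N_{n+1}$ the left side is at most $\nu(V_{n+1},R)\leq b(R)$. So
(c) holds eventually. Going far enough along the net, we can also arrange that
\begin{equation}\label{vectors}
\|\pi(k_{n+1}-k_n)\xi_j\|<2^{-n}\;,\qquad
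\|((1+\pi(k_{n+1}))^{-1}-(1+K_n)^{-1})\xi_j\|<2^{-n}
\end{equation}
for $j\leq n$. This completes the induction.

By construction $\|(\delta_{n+1}-\delta_n)a\|<2^{-n}$ for $a\in F_n$. Hence
$\delta_n(a_j)$ converges for each $j$. By the resolvent identity,
$$
\|(1\pm\delta_{n+1})^{-1}a_j-(1\pm\delta_n)^{-1}a_j\|<2^{-n}\;,\qquad n\geq j\;.
$$
So the contractions $(1\pm\delta_n)^{-1}$ converge pointwise to maps $Q_\pm$ on
$A$. These have dense range, since $a_j=Q_\pm(a_j\pm\lim_n\delta_n(a_j))$. By the
Trotter--Kato theorem \cite[Theorem~III.4.9]{EN00}, the flows $\Ad e^{itk_n}$
converge pointwise, uniformly for $t$ in compact sets, to a flow $\alpha$.

The operators $(1+\pi(k_n))^{-1}$ decrease, so they converge strongly to a
positive contraction. This contraction has dense range, because $\pi(k_n)\xi_j$
converges for each $j$ by (\ref{vectors}). It is therefore of the form
$(1+H)^{-1}$ with $H$ positive and self-adjoint. Thus $\pi(k_n)\to H$ in the
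strong resolvent sense. It follows that $e^{itH}$ implements $\alpha_t$ and that
$H\Omega=0$.

By (\ref{vectors}), also $K_n\to H$ in the strong resolvent sense. For an integer
$R\geq1$, the operators $(R-K_n)_+$ converge strongly to $(R-H)_+$. By (c) they
have rank at most $b(R)$ for large $n$. Hence $1_{[0,R)}(H)$ has rank at most
$b(R)$. Since $b(1)=1$, we get $\ker H=\C\Omega$, and (\ref{bound}) gives the
required estimate.
\end{proof}

\end{document}
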